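# The defect of random hyperspherical harmonics: a central limit theorem in total variation with rate $\ell^{-(d-1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossi proved that the normalized defect of a random spherical harmonic of even degree $\ell$ on $\mathbb S^d$ is within Wasserstein distance $O((\log\ell)^{-1/4})$ of a Gaussian. We improve this to $O(\ell^{-(d-1)})$ for every $d\ge2$, in both Wasserstein and total variation distance. The bound holds for a class of odd functionals, and its total variation exponent is optimal for that class.

## 1. Introduction

Let $d\ge2$, and let $G_j$ be the Gegenbauer polynomials of $\mathbb S^d$, normalized by $G_j(1)=1$. Let $T_\ell$ be the centred Gaussian field on $\mathbb S^d$ with covariance $G_\ell(x\cdot y)$. Its *defect* is
$$D_\ell=\int_{\mathbb S^d}\operatorname{sgn}T_\ell(x)\,dx .$$
The defect vanishes for odd $\ell$, so $\ell$ is even throughout. We write $Z$ for a standard Gaussian variable and $H_q$ for the Hermite polynomials.

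**Previous results.** For $d=2$, Marinucci and Wigman found the asymptotic variance [7] and proved a central limit theorem [8]. For all $d\ge2$, Rossi [12] proved that $\operatorname{Var}D_\ell\sim C_d\ell^{-d}$ and
$$d_W\big(D_\ell/\sqrt{\operatorname{Var}D_\ell},\,Z\big)=O\big((\log\ell)^{-1/4}\big).$$
To my knowledge this is the best rate in the literature for $D_\ell$. For the single chaos $\int H_3(T_\ell)$, she obtained the rate $\ell^{-(d-1)/2}$.

Caramellino, Giorgio and Rossi [2], building on [6], proved the total variation rate $\ell^{-1/2+\varepsilon}$ for $\int f(T_\ell)$ when $f$ is sufficiently smooth and has nonzero second Hermite coefficient. They left higher Hermite rank and indicator functions open. For Euclidean random waves, Maini, Rossi and Zheng [5] obtained logarithmic rates for nonsmooth $f$ and proved Malliavin differentiability of excursion volumes. Grotto [3] proved the central limit theorem for the Euclidean defect in dimensions 2 and 3 and gave a criterion for total variation convergence, without stating rates.

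**Theorem 1.** *Let $d\ge 2$ and $f=f_0+p$, where $f_0$ is an odd function of bounded variation on $\mathbb R$ and $p$ is an odd polynomial. Assume $\mathbb E[f(Z)H_3(Z)]\neq0$. Let $F_\ell$ be $\int_{\mathbb S^d}f(T_\ell(x))\,dx$ divided by its standard deviation. The following hold for all large even $\ell$, with constants independent of $\ell$.*

*(a) $d_{TV}(F_\ell,Z)+d_W(F_\ell,Z)\le C\,\ell^{-(d-1)}$.*

*(b) For each $m\ge3$, the $m$-th cumulant satisfies $|\kappa_m(F_\ell)|\le C_m\,\ell^{-(d-1)(m-2)/2}$.*

*(c) For $f=H_3$, we have $d_{TV}(F_\ell,Z)\ge c\,\ell^{-(d-1)}$ with $c>0$.*

Since $\mathbb E[\operatorname{sgn}(Z)H_3(Z)]=-\sqrt{2/\pi}$, **parts (a) and (b) apply to the defect**. The rate in (a) is the square of the rate in [12] for the third chaos alone. Part (c) shows that (a) is optimal for the class. I do not claim a matching lower bound for $f=\operatorname{sgn}$ itself.

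**Method.** The logarithmic rate in [12] comes from truncating the chaos expansion, which we avoid. Section 3 bounds graph integrals by writing them as products of operators, in the spirit of Mingo and Speicher [9]. Section 4 transfers these bounds to nonsmooth functionals through a cluster expansion of Mayer type. Section 5 proves a second-order Malliavin–Stein inequality. Integrating by parts a second time is an idea of [1, 11]. Our version involves only the first derivative of the functional, which lets it handle the sign function. Section 6 proves Theorem 1.

## 2. Geometric estimates

We rescale the sphere to have radius $\ell$. Let $dx$ be its volume measure and $N=|\mathbb S^d|\ell^d$ its volume. Give $\mathbb G=SO(d+1)$ the Haar measure $dg$ of mass $N$. Implied constants never depend on $\ell$, which is assumed large.

The eigenspace $\mathcal H$ has dimension $n\asymp\ell^{d-1}$. Put $\lambda=N/n\asymp\ell$. We can write $T(x)=\langle\omega,e_x\rangle$, where $\omega$ is standard Gaussian in $\mathcal H$ and the unit vectors $e_x$ satisfy $ge_x=e_{gx}$, $e_{-x}=e_x$ and $\int e_x\,dx=0$. Set
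$$\rho(x,y)=\langle e_x,e_y\rangle,\qquad \sigma=(1-\rho^2)^{-1/2},\qquad \mathsf d(x,y)=\operatorname{dist}(x,\{y,-y\}).$$
Since $\mathcal H$ is irreducible, a symmetric operator commuting with $\mathbb G$ is scalar. Hence
$$\int\langle u,gv\rangle^2dg=\lambda|u|^2|v|^2.\tag{1}$$

By [13, Theorem 8.21.13], for $1/j\le\theta\le\pi/2$,
$$G_j(\cos\theta)=c_j(j\sin\theta)^{-\frac{d-1}2}\Big[\cos\big((j+\tfrac{d-1}2)\theta-\tfrac{(d-1)\pi}4\big)+O(\tfrac1{j\theta})\Big],\qquad c_j=O(1).\tag{2}$$
Also $|G_j|\le1$. In each variable, $\rho$ is a Laplace eigenfunction with bounded eigenvalue. Interior elliptic estimates therefore give
$$|\nabla_x^a\nabla_y^b\rho(x,y)|\lesssim_{a,b}(1+\mathsf d(x,y))^{-(d-1)/2}.\tag{3}$$
In particular each derivative of $x\mapsto e_x$ is bounded, and
$$\int\rho^2dy=\lambda,\qquad\int|\rho|^3dy\lesssim\ell^{1/2},\qquad\int|\rho|^5dy\lesssim1.\tag{4}$$

In normal coordinates, the Mehler–Heine formula [13, Theorem 8.1.1] gives
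$$\rho(x,y)\to\mathbb E\cos\big((x-y)\cdot\zeta\big),\qquad \zeta\text{ uniform on }\mathbb S^{d-1}.\tag{5}$$
By (3), the convergence is locally uniform with all derivatives. Using (3) for large $\mathsf d$, and (5) with Taylor's formula for bounded $\mathsf d$, we get
$$\sigma\lesssim1+1/\mathsf d.\tag{6}$$
Finally, we use the following result from [6] and [12, §4]:
$$\int\rho(x,y)^3dy\ \text{ converges to a finite, strictly positive limit.}\tag{7}$$

For subspaces of $\mathcal H$, let $\Pi_S$ be the orthogonal projection and put $r(S,S')=\|\Pi_S\Pi_{S'}\|\le1$. This quantity increases with $S$ and $S'$.

**Lemma 2.** *Let $S,S'$ have bounded dimension.*

*(i) $\int r(S,gS')^{10}dg\lesssim\lambda$.*

*(ii) $\int|\Pi_Se_x|^{10}dx\lesssim1$.*

*(iii) If $S=\operatorname{span}(e_{x_1},e_{x_2})$ and $S'=\operatorname{span}(e_{y_1},e_{y_2})$, then $r(S,S')\lesssim\max_{i,j}(1+\mathsf d(x_i,y_j))^{-(d-1)/2}$. Hence $\int r(S,gS')^{10}dg\lesssim1$.*

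*(iv) If $\dim S\le3$ and $\Omega$ has volume $O(1)$, then $\int_\Omega\min\{\operatorname{dist}(e_x,S)^{-1},N^{20}\}\,dx\lesssim\log^2\ell$.*

*Proof.* (i) Bound $r^{10}$ by the squared Hilbert–Schmidt norm and use (1).

(ii) This is the standard $TT^*$ argument. Let $Jv(x)=\langle v,e_x\rangle$. Then $JJ^*$ has kernel $\rho$, so it is bounded from $L^{10/9}$ to $L^{10}$ by (4) and Young's inequality. Thus $\|Jv\|_{10}\lesssim|v|$. Apply this to an orthonormal basis of $S$.

(iii) Replace $x_2$ by $-x_2$ if that point is closer to $x_1$. By (6), a unit vector of $S$ is a bounded linear combination of $e_{x_1}$ and $(e_{x_2}-e_{x_1})/\min(1,\mathsf d(x_1,x_2))$, the latter omitted if $x_1=x_2$. When $\mathsf d(x_1,x_2)\le1$, the second vector is an average of first derivatives of $e_x$ along a segment. Do the same for $S'$ and apply (3).

(iv) Put $\Phi(x)=e_x-\Pi_Se_x$. It suffices to show, for a small constant $c_0$, that
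$$\operatorname{vol}\{|\Phi|\le t\}\lesssim t\log(1/t)\qquad(0<t\le c_0).$$
Fix a radius $r_0$, small in terms of $c_0$. We have $|\Pi_Se_x|\ge1/2$ within distance $r_0$ of the set $\{|\Phi|\le c_0\}$. By (ii), this set is covered by $O(1)$ balls of radius $r_0$ centred in it. Work in normal coordinates on one such ball, with centre $x_0$.

Suppose some $|\partial_i\Phi(x_0)|>c_0$. Then a scalar component of $\Phi$ has $i$-th derivative at least $c_0/2$ on the ball, and the sublevel set has volume $O(t)$ there.

Otherwise $e,\partial_1e,\dots,\partial_de$ at $x_0$ all lie within $c_0$ of $S$. By (5) these vectors are asymptotically orthogonal with lengths $\asymp1$. This forces $d=2$, and $\Pi_S$ is within $O(c_0)$ of the projection onto their span. For orthonormal $a,b\in\mathbb R^2$, (5) shows that $\partial_a\partial_be$ is asymptotically orthogonal to this span, with length tending to $8^{-1/2}$. So $|\partial_a\nabla\Phi(x_0)|\ge1/4$ for every unit vector $a$, and therefore $|\nabla\Phi(x)-\nabla\Phi(y)|\ge|x-y|/8$ on the ball.

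Let $x_*$ minimize $|\nabla\Phi|$ on the closed ball. Then $|\nabla\Phi(x)|\ge|x-x_*|/16$. Cover the region $s\le|x-x_*|\le2s$ by $O(1)$ discs of radius $cs$. On each disc, a fixed directional derivative of a scalar component of $\Phi$ is $\gtrsim s$. The region thus contributes volume $O(s\cdot t/s)=O(t)$. Sum over dyadic $s\ge\sqrt t$ and add the disc $|x-x_*|\le2\sqrt t$. ∎

## 3. Graph integrals

For $\tau\in\mathcal H^{\otimes q}$, let $|\tau|$ be its Euclidean norm. Splitting the $q$ factors into two nonempty groups turns $\tau$ into an operator. Let $\|\tau\|$ be the largest operator norm over all such splittings.

**Lemma 3.** *(i) If $\tau=\int gv_1\otimes\dots\otimes gv_q\,dg$ with $q\ge1$ and unit vectors $v_i$, then $|\tau|\le\sqrt{N\lambda}$ and $\|\tau\|\le\lambda$.*

*(ii) If $q$ is odd and $t_q=\int e_x^{\otimes q}dx$, then $|t_q|\lesssim\sqrt N$ and $\|t_q\|\lesssim\sqrt\lambda$.*

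*Proof.* (i) For $\xi\in\mathcal H^{\otimes a}$, the number $|\langle\xi,gv_1\otimes\dots\otimes gv_a\rangle|$ is at most the norm of the contraction of $\xi$ with $gv_1$. So (1) gives
$$\int\langle\xi,gv_1\otimes\dots\otimes gv_a\rangle^2dg\le\lambda|\xi|^2.$$
Both claims follow by Cauchy–Schwarz.

(ii) We have $t_1=0$. For $q\ge3$, $|t_q|^2=\iint\rho^q\lesssim N$ by (4) and (7). Consider a splitting $q=a+b$ with $a<b$. If $a=1$, the operator $t_q^*t_q$ on $\mathcal H$ is scalar, so its norm is $|t_q|^2/n\lesssim\lambda$.

Let $a\ge2$ and put $J_a\xi(x)=\langle\xi,e_x^{\otimes a}\rangle$. The operator in question is $J_b^*J_a$, and $J_aJ_a^*$ has kernel $\rho^a$. By the Funk–Hecke formula, this kernel acts on harmonics of degree $j$ as a scalar $\mu_a(j)\ge0$. Hence
$$\|J_b^*J_a\|^2=\sup_j\mu_a(j)\mu_b(j).$$
Since $\mu_a(j)\le\int|\rho|^a dy$, (4) bounds this by $O(\ell)$ unless $(a,b)=(2,3)$.

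In that case only even $j\le2\ell$ matter, because $\mu_2(j)=0$ otherwise. With $w(t)=\ell\sin(t/\ell)$,
$$\mu_a(j)=2|\mathbb S^{d-1}|\int_0^{\pi\ell/2}G_\ell(\cos\tfrac t\ell)^a\,G_j(\cos\tfrac t\ell)\,w(t)^{d-1}dt.$$
By (2),
$$\mu_2(j)\lesssim\int_0^{\pi\ell/2}(1+jt/\ell)^{-1/2}dt\lesssim\ell(1+j)^{-1/2}.$$
The function $\cos^3$ has a bounded primitive and $w$ is increasing. So (2) and the second mean value theorem give
$$\Big|\int_s^{\pi\ell/2}G_\ell(\cos\tfrac t\ell)^3w(t)^{d-1}dt\Big|\lesssim(1+s)^{-1/2}.$$
Bernstein's inequality gives $|\partial_tG_j(\cos\frac t\ell)|\le j/\ell$. Integrating by parts, $\mu_3(j)\lesssim1+j\ell^{-1/2}\lesssim(1+j)^{1/2}$. Thus $\mu_2(j)\mu_3(j)\lesssim\ell$. ∎

Consider a connected multigraph without loops on the vertices $1,\dots,\nu$. Attach a unit vector $v_{h,a}\in\mathcal H$ to each endpoint $a$ of each edge $h$, and set
$$I=\int_{\mathbb G^\nu}\prod_{h=\{a,b\}}\langle g_av_{h,a},g_bv_{h,b}\rangle\,dg_1\cdots dg_\nu.$$
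Give each vertex a weight $w_a\in\{1,2\}$. Weight 1 is allowed only if the vertex has odd degree and all its vectors equal one and the same $e_x$.

**Lemma 4.** *With $w=\sum_a w_a$, we have $|I|\lesssim_\nu N\lambda^{w/2-1}$.*

*Proof.* We use induction on $\nu$. If $\nu=1$, then $I=N$ and $w=2$.

Suppose $a$ is a cut vertex. Split the graph into two smaller connected graphs sharing only $a$. By invariance of Haar measure, $I=I_1I_2/N$. If $w_a=2$, give both copies of $a$ weight 2. If $w_a=1$, exactly one copy has odd degree; give it weight 1 and the other weight 2. In both cases the two total weights add up to $w+2$, and the induction hypothesis gives the claim.

Suppose there is no cut vertex. By the $st$-numbering theorem [4], the vertices can be ordered so that each, except the first and last, has both an earlier and a later neighbour. Now $I$ is the contraction along the edges of the tensors $\tau_a=\int\bigotimes_{h\ni a}gv_{h,a}\,dg$. Contract them in this order. Each intermediate $\tau_a$ acts as an operator from its incoming edges to its outgoing edges, tensored with an identity. Therefore
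$$|I|\le|\tau_1|\,|\tau_\nu|\prod_{1<a<\nu}\|\tau_a\|.$$
Lemma 3 gives $\|\tau_a\|\lesssim\lambda^{w_a/2}$ and $|\tau_a|\lesssim(N/\lambda)^{1/2}\lambda^{w_a/2}$, which proves the claim. ∎

## 4. Cumulants of nonsmooth functionals

Let $\omega_0,\dots,\omega_4$ be independent copies of $\omega$. They form a standard Gaussian vector $\boldsymbol\omega\in\mathcal H\otimes\mathbb R^5$. Put $\mathbf T(x)=(\langle\omega_k,e_x\rangle)_{k=0}^4$. Fix $m\ge2$ and $R\ge1$. For $i\in[m]=\{1,\dots,m\}$, let $a_i\in\mathbb R^5$ be a unit vector and set
$$X_i=\int\psi_i(\mathbf T(x))\,dx,\qquad\psi_i(t)=u_i(a_i\cdot t)\,p_i(t).$$
We assume that either $u_i$ is odd and $p_i=1$, or $u_i$ is even and $p_i(t)=b_i\cdot t$ with $|b_i|=1$. In both cases $\psi_i$ is odd.

Fix a set $\Delta\subset[m]$ of *singular* indices. For $i\notin\Delta$, assume $|u_i(t)|\le R(1+|t|)^R$. For $i\in\Delta$, assume that $u_i$ is bounded and $\|u_i\|_{L^1(\mathbb R)}\le R$. Constants in this section depend only on $d,m,R$, so the singular $u_i$ may approximate Dirac masses. We will use the following condition.

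**(H)** $|\Delta|\le4$ and, with at most two exceptions, each $a_i$ with $i\in\Delta$ is at distance at least $N^{-10}$ from $\operatorname{span}\{a_j:j\in\Delta\setminus\{i\}\}$.

**Proposition 5.** *The joint cumulant decomposes as $\kappa(X_1,\dots,X_m)=\mathcal M+\mathcal R$, with the following properties.*

*(i) $|\mathcal M|\lesssim N\lambda^{m/2-1}$. Moving each $a_i$ by at most $\delta$ changes $\mathcal M$ by $O(\delta^{1/2}N\lambda^{m/2-1})$.*

*(ii) $\mathcal M=0$ if some $b_i$ is orthogonal to all the $a_j$ and to all the $b_j$ with $j\ne i$.*

*(iii) Under (H), $|\mathcal R|\lesssim\ell^{-1/4}N\lambda^{m/2-1}$.*

*Proof.* **Step 1: expansion for weakly correlated blocks.** Fix points $x_1,\dots,x_m$ and put $z_i=e_{x_i}\otimes a_i$. For $A,B\subset[m]$ define
$$S_A=\operatorname{span}\{e_{x_i}:i\in A\},\qquad r(A,B)=r(S_A,S_B),$$
$$Y_A=\prod_{i\in A}\psi_i(\mathbf T(x_i)),\qquad M_A=\big(\det(\langle z_i,z_j\rangle)_{i,j\in A\cap\Delta}\big)^{-1/2}.$$
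An empty determinant equals 1.

The variable $Y_A$ is a function of the projection $\xi$ of $\boldsymbol\omega$ onto $S_A\otimes\mathbb R^5$. Write its chaos expansion as $Y_A=\sum_qI_q(c_{A,q})/q!$. Use an orthonormal basis of $S_A$, tensored with the standard basis of $\mathbb R^5$. Then $c_{A,q}$ has at most $(5m)^q$ entries, each of the form
$$\mathbb E[Y_AH_\alpha(\xi)]=\int\prod_{i\in A}u_i(\langle\xi,z_i\rangle)\,Q_\alpha(\xi)\,d\xi,\qquad|\alpha|=q.\tag{8}$$
Here $Q_\alpha$ is the product of the multivariate Hermite polynomial $H_\alpha$, the Gaussian density and the factors $p_i$. Cramér's inequality $|H_k(t)|\le C\sqrt{k!}\,e^{t^2/4}$ gives
$$|Q_\alpha|+|\nabla Q_\alpha|\lesssim2^q\sqrt{q!}\,e^{-|\xi|^2/5}.\tag{9}$$
The Gaussian factor absorbs the nonsingular $u_i$. Taking the $\langle\xi,z_i\rangle$ with $i\in A\cap\Delta$ as coordinates produces the Jacobian $M_A$. So
$$|\text{each entry of }c_{A,q}|\lesssim2^q\sqrt{q!}\,M_A.\tag{10}$$

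Let $\pi$ be a partition of $[m]$. Let $\mathbf k=(k_{AB})$ be nonnegative integers indexed by unordered pairs of distinct blocks, and put $q_A=\sum_Bk_{AB}$. Define $\mathcal C_{\mathbf k}$ by contracting the tensors $c_{A,q_A}$ along $k_{AB}$ edges between each $A$ and $B$, and dividing by $\prod k_{AB}!$.

In our bases, each edge contributes a factor of modulus at most $r(A,B)$. Also $q_A!\le m^{q_A}\prod_Bk_{AB}!$. Hence, with $C_0=100m^3$,
$$|\mathcal C_{\mathbf k}|\lesssim\prod_AM_A\prod_{\{A,B\}}\big(C_0\,r(A,B)\big)^{k_{AB}}.\tag{11}$$

Set $\varepsilon=1/(2C_0)$. Call a partition *separated* if $r(A,B)\le\varepsilon$ for all distinct blocks. For separated $\pi$,
$$\mathbb E\,Y_{[m]}=\sum_{\mathbf k}\mathcal C_{\mathbf k}.\tag{12}$$
For polynomial $Y_A$, this is the usual diagram formula. By Cauchy–Schwarz, (10) and (11) also hold with $\|Y_A\|_2$ in place of $M_A$. So (12) follows in general by polynomial approximation in $L^m$. The same bound justifies the interchanges of sums and integrals below.

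**Step 2: diagrams.** Let $\chi_A$ be the indicator that $A$ has no separated partition into two or more blocks. The common refinement of two separated partitions is separated. So every set has a finest separated partition, and it is the only separated partition whose blocks all have $\chi_A=1$. Thus
$$1=\sum_\pi\prod_{A\in\pi}\chi_A\prod_{\{A,B\}}\mathbf 1\{r(A,B)\le\varepsilon\}.$$
Multiply by $\mathbb E\,Y_{[m]}$ and apply (12) for each $\pi$. In the term indexed by $\mathbf k$, substitute for each pair of blocks
$$\mathbf 1\{r\le\varepsilon\}=\mathbf 1\{k<10\}+h(k,r),\qquad h(k,r):=\mathbf 1\{r\le\varepsilon\}-\mathbf 1\{k<10\}.$$
Checking the cases $r\le\varepsilon$ and $r>\varepsilon$ separately gives
$$\sum_{k\ge0}|h(k,r)|(C_0r)^k\lesssim r^{10}.\tag{13}$$

Now expand and integrate over the points. This writes $\mathbb E\prod_iX_i$ as a finite sum over *diagrams*. A diagram consists of a partition $\pi$, a set $\mathcal B$ of pairs of blocks, called *bonds*, and an integer $0\le k_{AB}<10$ for every other pair. Its value is
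$$\int\prod_{A\in\pi}\chi_A\sum_{(k_{AB})_{\{A,B\}\in\mathcal B}}\mathcal C_{\mathbf k}\prod_{\{A,B\}\in\mathcal B}h(k_{AB},r(A,B))\,dx_1\cdots dx_m .$$

Join two blocks if they form a bond or have $k_{AB}>0$. The value factorizes over the resulting connected components. The same expansion, with the same $\varepsilon$, holds for every subset of $[m]$. By the moment–cumulant formula, $\kappa(X_1,\dots,X_m)$ is therefore the sum of the values of the connected diagrams.

A *cluster* is the union of the blocks in one connected component of the graph formed by the bonds alone. Let $\mathcal M$ be the sum over connected diagrams whose clusters all have at most two elements. Let $\mathcal R$ be the sum over the other connected diagrams.

**Step 3: averaging over rotations.** Take a connected diagram with $\nu$ clusters. Rotate the points of each cluster $K$ by its own $g_K\in\mathbb G$ and average over these rotations. This does not change the value. Rotate the bases of the $S_A$ as well. Then the entries of $c_{A,q}$, the indicators $\chi_A$, and all inner products within a cluster are unchanged.

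Fix the points and expand in the bases. The average becomes $N^{-\nu}$ times a linear combination of the integrals of Lemma 4, on a connected graph whose vertices are the clusters. By the computation giving (11), together with (13), the absolute values of the coefficients sum to
$$O\Big(\prod_A\chi_AM_A\prod_{\mathcal B}r(A,B)^{10}\Big).$$
For a cluster $\{i\}$, the basis of $S_{\{i\}}$ is $e_{x_i}$, and $c_{\{i\},q}=0$ for even $q$ because $\psi_i$ is odd. Such a cluster may therefore be given weight 1. Give all other clusters weight 2. Lemma 4 yields
$$|\text{value}|\lesssim N\lambda^{m/2-1}\prod_{K:\,|K|\ge2}\lambda^{1-|K|/2}\,\mathcal V_K,\tag{14}$$
where
$$\mathcal V_K=\frac1N\int\prod_{\text{blocks in }K}\chi_AM_A\prod_{\text{bonds in }K}r(A,B)^{10}\prod_{i\in K}dx_i .$$

**Step 4: proof of (i) and (ii).** If $|K|=2$, the integrand of $\mathcal V_K$ is $O(|\rho|^{10}\sigma)$. By (3), (6) and $d\ge2$,
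$$\int|\rho|^{10}\sigma^{3/2}dy\lesssim1.\tag{15}$$
So $\mathcal V_K\lesssim1$, and (14) gives the bound on $\mathcal M$.

Now replace $a_i$ by $a_i'$, with $|a_i-a_i'|\le\delta$. Put $\sigma_A=\sigma(x_i,x_j)$ for $A=\{i,j\}$ and $\sigma_A=1$ for a singleton, so that $M_A\le\sigma_A$. The least singular value of the family $(z_i')_{i\in A}$ is $\gtrsim1/\sigma_A$. Hence there is a linear map $\Lambda$ of $S_A\otimes\mathbb R^5$ with $\Lambda^*z_i'=z_i$ for $i\in A$ and $\|\Lambda-\mathrm{Id}\|\lesssim\sigma_A\delta$.

If $\sigma_A\delta$ is small, substitute $\xi\mapsto\Lambda\xi$ in the primed version of (8). This gives the unprimed integral with $Q_\alpha$ replaced by $|\det\Lambda|\,Q_\alpha\circ\Lambda$, and (9) bounds the difference. If $\sigma_A\delta$ is not small, use (10). In both cases each entry changes by at most
$$C\,2^q\sqrt{q!}\,\sigma_A\min(1,\sigma_A\delta)\le C\,2^q\sqrt{q!}\,\delta^{1/2}\sigma_A^{3/2}.$$
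The value of a diagram is linear in each family $(c_{A,q})_q$. Change one block at a time, repeat Step 3 with this bound, and use (15). This completes (i).

Under the hypothesis of (ii), reflect $\mathbb R^5$ in $b_i^\perp$. Contractions are invariant under this orthogonal map. But it reverses the sign of the tensors of the block containing $i$ and fixes all the others. So every $\mathcal C_{\mathbf k}$ vanishes.

**Step 5: proof of (iii).** Put $\beta(1)=\beta(2)=1$ and $\beta(s)=\lambda^{(s-3)/2}$ for $s\ge3$. We claim that
$$\mathcal V_K\lesssim\beta(|K|)\log^4\ell.\tag{16}$$
Given (16), each cluster with at least three elements contributes a factor $O(\lambda^{-1/2}\log^4\ell)$ to (14), which proves (iii).

Split each block $A\subset K$ into *seeds*: the singletons of $A\setminus\Delta$, and the blocks of the finest separated partition of $A\cap\Delta$. Since $m\varepsilon\le1/2$, the Gram matrix of $(z_i)_{i\in A\cap\Delta}$ dominates half of its block-diagonal part. Hence $M_A\lesssim\prod M_B$, the product being over the seeds $B\subset A$.

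If $\chi_A=1$, we can rebuild $A$ from its seeds by repeatedly merging two groups $L,L'$ with $r(L,L')>\varepsilon$. We then merge the blocks along a spanning tree of bonds. By monotonicity of $r$, the integrand of $\mathcal V_K$ is bounded by a constant times a finite sum of expressions
$$\prod_{\text{seeds }B}\chi_BM_B\prod_{\text{merges}}r(L,L')^{10}.\tag{17}$$

*Seeds.* We show that $N^{-1}\int\chi_BM_B$ is $O(1)$ if $|B|\le2$ and $O(\log^4\ell)$ if $|B|\in\{3,4\}$. The first case follows from (15).

In the second case, label $B=\{1,\dots,|B|\}$ so that the pair $\{1,2\}$ maximizes $|\rho(x_i,x_j)|$. If $\chi_B=1$, then $|\rho(x_1,x_2)|>\varepsilon$. Moreover, after possibly exchanging 3 and 4, one of the following holds:

- $r(\{1,2\},\{3\})>\varepsilon$;
- $|\rho(x_3,x_4)|>\varepsilon$ and $r(\{1,2\},\{3,4\})>\varepsilon$.

In both cases, Lemma 2(iii) puts $x_2$ and $x_3$ within bounded $\mathsf d$-distance of $x_1$. If $|B|=4$, we also have $r(\{1,2,3\},\{4\})>\varepsilon$. By Lemma 2(ii), $x_4$ then lies in a set of volume $O(1)$ determined by $x_1,x_2,x_3$.

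Let $d_i=\operatorname{dist}(e_{x_i},S_{\{1,\dots,i-1\}})\le1$. Gram–Schmidt gives $M_B\le\sigma(x_1,x_2)\prod_{i\ge3}d_i^{-1}$. Gram–Schmidt with the exceptional indices of (H) taken first gives $M_B\le N^{20}\sigma(x_1,x_2)$. Hence
$$M_B\le\sigma(x_1,x_2)\prod_{i\ge3}\min(d_i^{-1},N^{20}).$$
Integrate over $x_4$ and then $x_3$ using Lemma 2(iv), and over $x_2$ using (6). This gives $O(\log^4\ell)$. Since $|\Delta|\le4$, at most one seed has three or more elements.

*Merges.* Assign to each group $N^{-1}$ times the integral of the factors of (17) internal to it. Averaging over rotations of $L'$ shows that the number assigned to $L\cup L'$ is at most the product of those assigned to $L$ and $L'$, times
$$\sup\int r(S_L,gS_{L'})^{10}dg .$$
Let $s\ge t$ be the sizes of $L$ and $L'$. If $t=1$ or $s=t=2$, this last factor is $O(1)$ by Lemma 2(ii) and (iii), and $\beta(s)\beta(t)\le\beta(s+t)$. Otherwise $s\ge3$ and $t\ge2$. The factor is then $O(\lambda)$ by Lemma 2(i), and $\lambda\beta(s)\beta(t)\le\beta(s+t)$. Induction over the merges proves (16). ∎

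## 5. A second-order Malliavin–Stein inequality

Let $F:\mathcal H\to\mathbb R$ and $V:\mathcal H\to\mathcal H$ be smooth, with all derivatives of polynomial growth. Assume
$$F(\omega)=\langle V(\omega),\omega\rangle-\operatorname{div}V(\omega).$$
Put $U=\nabla F$ and $\Gamma=\langle U,V\rangle$. Let $\mathbb E'$ denote expectation over an independent copy $\omega'$ of $\omega$. For $0<\theta\le\pi/2$ and $W\in\{U,V\}$, define
$$P_\theta\Gamma=\mathbb E'\,\Gamma(\omega\cos\theta+\omega'\sin\theta),\qquad B_W(\theta)=\mathbb E'\big[\langle W(\omega),\omega'\rangle\,\Gamma(\omega\cos\theta+\omega'\sin\theta)\big].$$

**Lemma 6.** *Suppose $\mathbb EF^2=1$. Put $\theta_j=2^{-j}\pi/2$ and*
$$\Psi(\theta)=\|\Gamma-1\|_2\|\Gamma-P_\theta\Gamma\|_2+\|B_U(\theta)\|_2+\|B_V(\theta)\|_2 .$$
*There is an absolute constant $C$ such that, for every $J\ge1$,*
$$d_{TV}(F,Z)+d_W(F,Z)\le C\Big(\|\Gamma-P_{\theta_J}\Gamma\|_1+\sum_{j=0}^{J-1}\sup_{[\theta_{j+1},\theta_j]}\Psi\Big).$$

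*Proof.* Gaussian integration by parts gives
$$\mathbb E[FY]=\mathbb E\langle\nabla Y,V\rangle.\tag{18}$$
In particular $\mathbb E\Gamma=1$. For a test function that is 1-Lipschitz, or continuous with values in $[0,1]$, the solution $h$ of Stein's equation is $C^1$ with $|h'|\le2$ [10, Chapter 3]. By (18), $\mathbb E[Fh(F)-h'(F)]=\mathbb E[(\Gamma-1)h'(F)]$. It therefore suffices to bound $\mathbb E[(\Gamma-1)g(F)]$ for continuous $g$ with $|g|\le1$.

Write
$$\Gamma-1=(\Gamma-P_{\theta_J}\Gamma)+\sum_{j<J}Y_j,\qquad Y_j=P_{\theta_{j+1}}\Gamma-P_{\theta_j}\Gamma .$$
Fix $j$. Put $s=\theta_j$ and $\Psi_j=\sup_{[s/2,s]}\Psi$. We must show that $|\mathbb E[Y_jg(F)]|\le C\Psi_j$.

Let $\mathcal L$ be the Ornstein–Uhlenbeck generator. The standard Mehler identities read
$$\langle W,\nabla P_\theta\Gamma\rangle=\cot\theta\,B_W(\theta),\qquad\partial_\theta P_\theta\Gamma=\tan\theta\,\mathcal LP_\theta\Gamma.\tag{19}$$
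Hence, for $\phi\in C^1$ with derivative of polynomial growth,
$$\mathbb E[Y_j\phi(F)]=\int_{s/2}^{s}\mathbb E[\phi'(F)B_U(\theta)]\,d\theta.\tag{20}$$

Define
$$\bar g(t)=\frac1s\int_0^sg(t+y)\,dy,\qquad k(t)=-\int_0^s\Big(1-\frac ys\Big)g(t+y)\,dy.$$
Then $g=\bar g+k'$, with $|\bar g'|\le2/s$, $|k|\le s/2$ and $|k'|\le2$. Applying (18) to $Y=Y_jk(F)$ gives
$$\mathbb E[Y_jg(F)]=\mathbb E[Y_j\bar g(F)]+\mathbb E[Y_j(1-\Gamma)k'(F)]+\mathbb E[Y_jFk(F)]-\mathbb E[k(F)\langle\nabla Y_j,V\rangle].$$
The first term is $O(\Psi_j)$ by (20), and the second by Cauchy–Schwarz. For the third, use (20) with $\phi(t)=tk(t)$, noting that $\|\phi'(F)\|_2\le3$. For the fourth, use (19), $|k|\le s/2$ and $\cot(s/2)\le2/s$. ∎

## 6. Proof of Theorem 1

Let $X=\int f(T(x))\,dx$ on the rescaled sphere. Expand $f=\sum_{q\text{ odd}}\hat f_qH_q/\sqrt{q!}$. By (7),
$$\operatorname{Var}X\ge\hat f_3^{\,2}\iint\rho^3\gtrsim N.\tag{21}$$

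### Part (b)

Apply Proposition 5 with all $X_i=X$ and $\Delta=\emptyset$. It gives $|\kappa_m(X)|\lesssim N\lambda^{m/2-1}$. By (21), $|\kappa_m(F_\ell)|\lesssim n^{1-m/2}$.

### Part (a)

Convolve $f_0$ with an even, smooth, compactly supported probability density. This preserves oddness and increases neither the supremum norm nor the total variation. As the mollifier shrinks, $\hat f_3$ converges, and $X$ converges in $L^2$ for each fixed $\ell$. Both distances are lower semicontinuous under this convergence. So it suffices to treat the mollified $f_0$, with constants depending only on $d$, $p$, an upper bound for $\|f_0\|_\infty+\|f_0'\|_{L^1}$, and a lower bound for $|\hat f_3|$.

Let
$$v(t)=e^{t^2/2}\int_t^\infty f(y)e^{-y^2/2}dy.$$
Then $v$ is even and $tv-v'=f$. It is the sum of a fixed polynomial and a function bounded by $\sqrt{\pi/2}\,\|f_0\|_\infty$. The setting of Section 5 applies to the unnormalized variable $X$, with
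$$U=\int f'(T(x))e_x\,dx,\qquad V=\int v(T(x))e_x\,dx.$$
We estimate the corresponding $\Gamma$ and $B_W$, and normalize at the end. Put
$$\eta=\omega_0\cos\theta+\omega_1\sin\theta,\qquad\eta'=\omega_0\cos\theta+\omega_3\sin\theta.$$
In each use of Proposition 5 we split $f'=f_0'+p'$ by multilinearity. Only the factors $f_0'$ are declared singular.

**Four-point estimate.** Consider the four variables
$$\langle U(\omega_0),\omega_2\rangle,\quad\langle V(\omega_0),\omega_2\rangle,\quad\langle U(\eta),\omega_4\rangle,\quad\langle V(\eta),\omega_4\rangle.$$
They have the form required in Section 4. Changing the sign of $\omega_2$ or $\omega_4$ shows that a cumulant containing exactly one variable of either pair vanishes. So their joint cumulant equals $\operatorname{Cov}(\Gamma(\omega_0),\Gamma(\eta))$. Here $|\Delta|\le2$, so (H) holds. Applying Proposition 5 at the angles $0$ and $\theta$ gives
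$$\operatorname{Var}\Gamma\lesssim N\lambda,\qquad\|\Gamma-P_\theta\Gamma\|_2^2\le\mathbb E\big(\Gamma(\omega_0)-\Gamma(\eta)\big)^2\lesssim N\lambda\,(\theta^{1/2}+\ell^{-1/4}).\tag{22}$$

**Six-point estimate.** For $W\in\{U,V\}$, take
$$X_1=\langle W(\omega_0),\omega_1\rangle,\quad X_2=\langle U(\eta),\omega_2\rangle,\quad X_3=\langle V(\eta),\omega_2\rangle,$$
$$X_4=\langle W(\omega_0),\omega_3\rangle,\quad X_5=\langle U(\eta'),\omega_4\rangle,\quad X_6=\langle V(\eta'),\omega_4\rangle.$$
Conditioning on $\omega_0$ shows that $\mathbb E\prod_iX_i=\|B_W(\theta)\|_2^2$.

Consider a nonzero term of the moment–cumulant formula. Changing the sign of $\omega_2$ shows that 2 and 3 lie in the same block. Changing the sign of $\omega_1$ shows that 1 lies in that block too. Likewise 4, 5 and 6 lie in one block. Cumulants of odd order vanish, since every $X_i$ is odd in $\boldsymbol\omega$. Hence
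$$\|B_W(\theta)\|_2^2=\kappa(X_1,\dots,X_6).$$

At $\theta=0$, Proposition 5(ii) applies with $i=1$, so $\mathcal M=0$. By Proposition 5(i), $|\mathcal M|\lesssim\theta^{1/2}N\lambda^2$ at angle $\theta$. Next, $\Delta\subset\{1,2,4,5\}$, and each of $a_2,a_5$ is at distance $\sin\theta$ from the span of the other three among $a_1,a_2,a_4,a_5$. So (H) holds for $\theta\ge N^{-9}$, and
$$\|B_W(\theta)\|_2^2\lesssim N\lambda^2(\theta^{1/2}+\ell^{-1/4}),\qquad N^{-9}\le\theta\le\pi/2.\tag{23}$$

**Very small angles.** Let $Z,Z_s$ be jointly standard Gaussian with correlation $s\in[0,1)$. Their joint density is at most $(1-s)^{-1/2}$, so
$$\sum_qq\hat f_q^{\,2}s^{q-1}=\mathbb E[f'(Z)f'(Z_s)]\lesssim(1-s)^{-1/2}.$$
Apply this at $\sqrt s$ and use $q^{1/4}s^{q/2}\lesssim(1-s)^{-1/4}$. This gives $\sum_qq^{5/4}\hat f_q^{\,2}s^q\lesssim(1-s)^{-3/4}$. Since $1-\cos^{q-1}\theta\le(q\theta^2)^{1/4}$, it follows from (6) that
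$$\mathbb E|U(\omega_0)-U(\eta)|^2=2\sum_qq\hat f_q^{\,2}(1-\cos^{q-1}\theta)\iint\rho^q\lesssim\theta^{1/2}\iint\sigma^{3/2}\lesssim\theta^{1/2}N^2.$$
Similarly $\mathbb E|U|^2\lesssim N^2$. The same formulas hold for $V$ with $\hat f_q^{\,2}/q$ in place of $q\hat f_q^{\,2}$, so $V$ obeys the same bounds. By Cauchy–Schwarz,
$$\|\Gamma-P_\theta\Gamma\|_1\lesssim N^2\theta^{1/4}.\tag{24}$$

**Conclusion.** Normalizing $X$ divides $\Gamma$ by $\operatorname{Var}X$ and $B_W$ by $(\operatorname{Var}X)^{3/2}$. Recall that $\lambda/N=1/n$. By (21)–(24), the normalized quantities satisfy
$$\Psi(\theta)\lesssim n^{-1}(\theta^{1/4}+\ell^{-1/8})\quad(\theta\ge N^{-9}),\qquad\|\Gamma-P_\theta\Gamma\|_1\lesssim N\theta^{1/4}.$$
Choose $J$ with $N^{-8}/2\le\theta_J\le N^{-8}$, so that $J\lesssim\log\ell$. Lemma 6 gives
$$d_{TV}(F_\ell,Z)+d_W(F_\ell,Z)\lesssim\frac1N+\frac1n\Big(\sum_{j\ge0}\theta_j^{1/4}+\ell^{-1/8}\log\ell\Big)\lesssim\frac1n\asymp\ell^{-(d-1)}.$$

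### Part (c)

For $f=H_3$ we have $F_\ell=I_3(\tau)$, where $\tau\in\mathcal H^{\otimes3}$ is symmetric and $|\tau|^2=1/6$. The contraction formula for the fourth cumulant [10, Lemma 5.2.4] gives $\kappa_4(F_\ell)\ge|\tau\otimes_2\tau|^2$. The contraction $\tau\otimes_2\tau$ is an $n\times n$ matrix with trace $1/6$, so $\kappa_4(F_\ell)\ge1/(36n)$.

The optimal fourth moment theorem [11] states that, for a unit-variance sequence in a fixed chaos converging in law to $Z$, the total variation distance to $Z$ is comparable to $\max(|\kappa_3|,\kappa_4)$. It applies by part (a). Hence $d_{TV}(F_\ell,Z)\gtrsim1/n\asymp\ell^{-(d-1)}$. ∎
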